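\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\I{\mathcal{I}}

\numberwithin{equation}{section}

\title{Incidences between points and algebraic curves via levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Wang--Yang--Zhang bound for incidences between points and algebraic curves in $\R^2$. Polynomial partitioning is replaced by a double count based on the number of arcs passing below a point. Besides linear algebra and calculus, the proof uses only B\'ezout's theorem for two plane curves.
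\end{abstract}
\maketitle

\section{Introduction}

For a finite set $P$ of points and a finite set $L$ of curves in $\R^2$, let $\I(P,L)$ be the set of pairs $(p,l)\in P\times L$ with $p\in l$. Szemer\'edi and Trotter \cite{ST83} bounded $|\I(P,L)|$ by a constant multiple of $|P|^{2/3}|L|^{2/3}+|P|+|L|$ when the curves are lines. Pach and Sharir \cite{PS98} extended this as follows.

\begin{thm}[Pach--Sharir]\label{PS}
Suppose that the curves of $L$ are simple, that any two of them have at most $C$ common points, and that at most $C$ of them contain any given $k$ points. Then
\[
|\I(P,L)|\lesssim_{C,k}|P|^{\frac{k}{2k-1}}|L|^{\frac{2k-2}{2k-1}}+|P|+|L|.
\]
\end{thm}

\subsection*{Notation}
Both $X\lesssim Y$ and $X=\OO(Y)$ mean that $X$ is at most a constant times $Y$. Subscripts list the parameters on which the constant may depend. An \emph{algebraic curve of degree $\le d$} is the real zero set $Z(f)$ of a nonzero $f\in\R[x,y]$ of degree at most $d$. By \emph{B\'ezout's theorem} we mean that two coprime polynomials of degree at most $d$ have at most $d^2$ common zeros.

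\medskip
For algebraic curves, B\'ezout's theorem leads to the value $k=d^2+1$ in Theorem~\ref{PS}. Wang, Yang and Zhang \cite{WYZ13} lowered this to the dimension of the space of curves. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Wang--Yang--Zhang]\label{main}
Let $d\ge1$ and $A=\binom{d+2}{2}-1$. Let $P\subset\R^2$ be finite, and let $L$ be a finite set of algebraic curves of degree $\le d$, no two having an irreducible component in common. Then
\[
|\I(P,L)|\lesssim_d|P|^{\frac{A}{2A-1}}|L|^{\frac{2A-2}{2A-1}}+|P|+|L|.
\]
\end{thm}

The argument also gives their estimate for parametrized families. We regard nonzero polynomials of degree at most $d$, up to scalars, as points of the complex projective space $\PP^A$.

\begin{cor}\label{family}
Let $k\ge 1$, and let $M\subset\PP^A$ be a projective variety of dimension at most $k$. If the curves of $L$ are defined by pairwise coprime real polynomials lying in $M$, then
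\[
|\I(P,L)|\lesssim_{d,M}|P|^{\frac{k}{2k-1}}|L|^{\frac{2k-2}{2k-1}}+|P|+|L|.
\]
\end{cor}

The proof in \cite{WYZ13} applies an initial bound in each cell of a Guth--Katz polynomial partition \cite{GK15,KMS12}, and so rests on the Borsuk--Ulam theorem. It also uses Harnack's theorem, a second initial bound, and a dyadic induction for the curves inside the partitioning zero set. Sharir and Zahl \cite{SZ17} later improved the estimate in much of the range, by a considerably longer argument. More recently, Lewko \cite{Lew26} and Miao and Xie \cite{MX26} found algebraic proofs of the Szemer\'edi--Trotter theorem. Makhul and Warren \cite{MW26} deduced from this a bound for curves over arbitrary fields, but its main term $(|P||L|)^{A/(A+1)}$ does not recover Theorem~\ref{main} for $d\ge2$.

Our proof needs no partition of the plane, crossing lemma, random sampling or induction, and it treats all sizes of $P$ and $L$ at once. Its core is the next proposition, which we prove by direct counting. An \emph{arc} is the graph of a continuous function on a nonempty open interval, possibly unbounded, called its \emph{domain}.

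\begin{prop}\label{levels}
Let $s,k,C$ be positive integers, $P$ a set of $m$ points, and $\Gamma$ a set of $n$ arcs, any two of which have at most $s$ common points. Suppose that whenever $p\in S\subseteq P$, at most $C|S|^{k-1}$ arcs of $\Gamma$ pass through $p$ and contain more than $s$ points of $S$. Then
\[
|\I(P,\Gamma)|\le (s+1)(s+C+8)\Big(m^{\frac{k}{2k-1}}n^{\frac{2k-2}{2k-1}}+m\Big)+sn.
\]
\end{prop}

The idea is to cut the arcs into segments carrying $s+1$ points each, and to measure height by the number of arcs below a point. A typical segment meets few other arcs, so it has nearly constant height. Few arcs run at any given height, so a typical segment has few points of $P$ near it. The hypothesis then limits the number of typical segments that start at a given point. This uses the ordering of $\R$, and we make no claim about the complex estimates of \cite{WYZ13}.

\subsection*{Acknowledgements}
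The linear algebra in Lemma~\ref{local} is the idea behind the initial bound of \cite{WYZ13}, and Section~\ref{param} adapts the dimension reduction used there. Cutting curves at consecutive points and charging intersections to pairs of curves comes from Sz\'ekely \cite{Sze97} and Pach and Sharir \cite{PS98}. Levels are a classical notion. The closest earlier use we know is Matou\v{s}ek's construction of cuttings of line arrangements from levels \cite{Mat90}, \cite[Chapter~4]{Mat02}, which yields the Szemer\'edi--Trotter theorem by the method of \cite{CEGSW90}. Here levels are used directly, and no cutting is built.

\section{Proof of Theorem~\ref{main}}

We first replace the curves by arcs, then check the hypothesis of Proposition~\ref{levels}, and finally prove that proposition.

\subsection{From curves to arcs}\label{arcsection}

\begin{lem}\label{arcs}
Let $g\in\R[x,y]$ be irreducible, of degree at most $d$, and monic in $y$. Then $Z(g)$ is a union of $\OO_d(1)$ points and $\OO_d(1)$ pairwise disjoint arcs.
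\end{lem}

\begin{proof}
The polynomial $\partial_y g$ is nonzero and has smaller degree than $g$, so the two are coprime and have at most $d^2$ common zeros. The vertical lines through these zeros contain at most $d^3$ points of $Z(g)$, and they cut the $x$-axis into at most $d^2+1$ open intervals. Over each interval the real roots of $g(x,\cdot)$ are simple, and they are locally bounded because $g$ is monic. By the implicit function theorem, their number is constant on the interval and the $j$th smallest is a continuous function of $x$. This gives at most $d$ disjoint arcs over each interval.
\end{proof}

Write each $l\in L$ as $Z(f_l)$ with $\deg f_l\le d$. Rotate the plane so that the top-degree homogeneous part of every $f_l$ is nonzero at $(0,1)$. The same then holds for every irreducible factor of $f_l$, so we may scale these factors to be monic in $y$. Apply Lemma~\ref{arcs} once to each distinct factor. Let $\Gamma$ be the set of all resulting arcs, and let $g_\alpha$ be the factor that produced the arc $\alpha$.

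Two curves of $L$ have finite intersection, so each arc lies on only one of them. Hence
\begin{equation}\label{reduction}
|\Gamma|\lesssim_d|L|\qquad\text{and}\qquad |\I(P,L)|\le|\I(P,\Gamma)|+\OO_d(|L|).
\end{equation}
If two distinct arcs $\alpha,\beta\in\Gamma$ meet, then $g_\alpha\ne g_\beta$, so by B\'ezout's theorem
\begin{equation}\label{bezout}
|Z(g_\alpha)\cap Z(g_\beta)|\le d^2.
\end{equation}
In particular, any two arcs of $\Gamma$ have at most $d^2$ common points.

\subsection{The local bound}

\begin{lem}\label{local}
Let $p\in S\subseteq P$. At most $|S|^{A-1}$ arcs of $\Gamma$ pass through $p$ and contain more than $d^2$ points of $S$.
\end{lem}

\begin{proof}
Let $\alpha$ be such an arc. The polynomials of degree at most $d$ form a vector space of dimension $A+1$, and evaluation at a point is a nonzero linear functional on it. The evaluations at the points of $\alpha\cap S$ all annihilate $g_\alpha$, so their span has dimension at most $A$. It is therefore spanned by the evaluations at $p$ and at some $q_1,\dots,q_{A-1}\in\alpha\cap S$, with repetitions allowed.

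If another arc $\beta\in\Gamma$ contained $p,q_1,\dots,q_{A-1}$, then $g_\beta$ would vanish on all of $\alpha\cap S$, contrary to \eqref{bezout}. So the tuple $(q_1,\dots,q_{A-1})\in S^{A-1}$ determines $\alpha$.
\end{proof}

\subsection{The level method}

\begin{definition}
The \emph{level} $\lambda(z)$ of a point $z\in\R^2$ is the number of arcs of $\Gamma$ that meet the vertical line through $z$ strictly below $z$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{levels}]
We may assume $m\ge1$. On each arc, list the points of $P$ from left to right and split them into consecutive groups of $s+1$, leaving at most $s$ over. Call the closed piece of the arc between the first and last points of a group a \emph{segment}. If there are $N$ segments in all, then
\begin{equation}\label{segments}
|\I(P,\Gamma)|\le(s+1)N+sn.
\end{equation}
For a segment $\sigma$, let $p_\sigma\in P$ be its left endpoint and $J_\sigma$ its projection to the $x$-axis. Segments on the same arc have disjoint projections. Put
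\[
t=\max\big\{1,\,(n^2/m)^{\frac1{2k-1}}\big\},\qquad h=t^k.
\]
We divide the segments into three classes and count each class.

\smallskip
\emph{Long segments.} An arc $\beta$ \emph{disturbs} a segment $\sigma$ of another arc if $\beta$ meets $\sigma$ or an endpoint of the domain of $\beta$ lies in $J_\sigma$. Call $\sigma$ \emph{long} if more than $h$ arcs disturb it. One arc disturbs at most $s+2$ segments of another, so there are at most $(s+2)n^2/h$ long segments.

If $\beta$ does not disturb $\sigma$, then its domain either contains $J_\sigma$ or is disjoint from it. By the intermediate value theorem, $\beta$ passes strictly below all points of $\sigma$ or below none. Thus, if $\sigma$ is not long, every point $z\in\sigma$ satisfies
\begin{equation}\label{flat}
|\lambda(z)-\lambda(p_\sigma)|\le h,\qquad\text{and at most $h+1$ arcs pass through $z$.}
\end{equation}
To each segment $\sigma$ that is not long we attach the \emph{box}
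\[
B_\sigma=\{q=(q_x,q_y)\in P:\ q_x\in J_\sigma,\ |\lambda(q)-\lambda(p_\sigma)|\le h\}.
\]
By \eqref{flat}, it contains the $s+1$ points of $P$ on $\sigma$.

\smallskip
\emph{Crowded segments.} Call $\sigma$ \emph{crowded} if it is not long and $|B_\sigma|>t$. Fix $q\in P$, and consider the segments whose boxes contain $q$, if there are any. They lie on different arcs. By \eqref{flat}, each meets the vertical line through $q$ at a point whose level is within $2h$ of $\lambda(q)$. Let $z_-$ be the lowest and $z_+$ the highest of these points. Exactly $\lambda(z_+)-\lambda(z_-)\le4h$ arcs meet the half-open vertical interval $[z_-,z_+)$, and at most $h+1$ pass through $z_+$. So $q\in B_\sigma$ for at most $5h+1\le6h$ segments $\sigma$. Hence $\sum_\sigma|B_\sigma|\le6hm$, and there are at most $6hm/t$ crowded segments.

\smallskip
\emph{The remaining segments.} Fix $p\in P$, and consider the segments with left endpoint $p$ that are neither long nor crowded, if there are any. Their boxes are nested, since they use the same range of levels and the intervals $J_\sigma$ have the same left endpoint. Let $S$ be the largest of these boxes, so that $p\in S$ and $|S|\le t$. The segments lie on different arcs, each passing through $p$ and containing at least $s+1$ points of $S$. By hypothesis there are at most $Ct^{k-1}$ of them. This class therefore has at most $Cmt^{k-1}$ members.

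\smallskip
Adding the three counts and using $n^2\le mt^{2k-1}$, we get
\[
N\le(s+2)\frac{n^2}{t^k}+6mt^{k-1}+Cmt^{k-1}\le(s+C+8)\,mt^{k-1}.
\]
Since $mt^{k-1}$ equals either $m$ or $m^{\frac{k}{2k-1}}n^{\frac{2k-2}{2k-1}}$, the proposition follows from \eqref{segments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{bezout} and Lemma~\ref{local}, Proposition~\ref{levels} applies to $P$ and $\Gamma$ with $s=d^2$, $k=A$ and $C=1$. Combining it with \eqref{reduction} gives the theorem.
\end{proof}

\section{Curves in a parametrized family}\label{param}

This section proves Corollary~\ref{family} and is not needed for Theorem~\ref{main}. Only the local bound has to change. For $q\in\R^2$, let $H_q\subset\PP^A$ be the hyperplane of polynomials vanishing at $q$. We use the following standard fact.

\begin{prop}[{\cite[Chapter~I, Theorems 7.2 and 7.7]{Har77}}]\label{hyperplane}
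Let $Y\subset\PP^A$ be an irreducible projective variety of dimension $j\ge1$, and let $H$ be a hyperplane not containing $Y$. Then the irreducible components of $Y\cap H$ have dimension $j-1$, and their degrees sum to at most $\deg Y$.
\end{prop}

\begin{lem}\label{localfamily}
Suppose that the polynomials $f_l$, $l\in L$, are pairwise coprime. Let $Y\subset\PP^A$ be an irreducible projective variety of dimension $j$, and let $S\subset\R^2$ be finite and nonempty. At most $|S|^j\deg Y$ curves $l\in L$ satisfy both $f_l\in Y$ and $|l\cap S|>d^2$.
\end{lem}

\begin{proof}
We use induction on $j$. There is nothing to prove if at most one curve qualifies, which covers the case $j=0$. Otherwise, by B\'ezout's theorem, each qualifying curve $l$ contains a point $q\in S$ that some other qualifying curve misses. For this $q$ we have $Y\not\subset H_q$ and $f_l\in Y\cap H_q$. By Proposition~\ref{hyperplane} and the induction hypothesis, each such $q$ accounts for at most $|S|^{j-1}\deg Y$ curves. Summing over $q$ gives the bound.
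\end{proof}

\begin{proof}[Proof of Corollary~\ref{family}]
Treating the components of $M$ separately, we may assume that $M$ is irreducible. We may also assume $|L|\ge2$, so that $\dim M\ge1$. At most $d^2$ points of $P$ lie on every curve of $L$. Deleting them loses at most $d^2|L|$ incidences, and afterwards $M\not\subset H_p$ for all $p\in P$.

Let $p\in S\subseteq P$. By Proposition~\ref{hyperplane} and Lemma~\ref{localfamily}, applied to the components of $M\cap H_p$, at most $|S|^{k-1}\deg M$ curves of $L$ pass through $p$ and contain more than $d^2$ points of $S$. Form $\Gamma$ as in Section~\ref{arcsection}. Each curve contributes at most $d$ arcs through $p$, namely at most one for each irreducible factor. So Proposition~\ref{levels} applies with $s=d^2$ and $C=d\deg M$, and \eqref{reduction} completes the proof.
\end{proof}

\end{document}
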